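\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\pf}{\noindent {\it Proof:} }
\newcommand{\eop}{\hfill $\Box$ \vspace{3mm}}

\title{\Large \bf Hermitian metrics of positive scalar curvature under blow-ups, flips and flops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a surgery theorem for Hermitian metrics with positive Riemannian scalar curvature. The existence of such a metric on a compact complex manifold is preserved by blow-ups and conifold transitions, and is invariant under standard flips and flops. For K\"ahler metrics the invariance under flops is false. As an application we obtain such metrics on a class of uniruled manifolds which includes the examples of Sha and Wang, on which every K\"ahler metric has negative total scalar curvature.
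\end{abstract}

\section{Introduction}

Yau \cite{Y1} showed that a compact K\"ahler surface has a K\"ahler metric of positive total scalar curvature iff it is uniruled. By the work of Brown \cite{Br} the scalar curvature can then be made positive at every point. Yang \cite{Ya2} and Brown conjectured the corresponding statements in all dimensions, but Sha and Wang \cite{SW2} disproved both. For each $n\ge 3$ they constructed a uniruled projective $n$-fold on which all K\"ahler metrics have negative total scalar curvature.

The implication from curvature to uniruledness, however, does not need a K\"ahler metric. Let us call a Hermitian metric {\it positive} if its Riemannian scalar curvature is positive everywhere. Yang \cite{Ya1} defined the complex Yamabe number $\lambda_c(X)$ as the supremum of the Yamabe constants of the Hermitian conformal classes on $X$. Thus $\lambda_c(X)>0$ iff $X$ has a positive Hermitian metric. He proved

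\begin{theo}[\cite{Ya1}]\label{yang}
If a compact complex manifold has a positive Hermitian metric, then its canonical bundle is not pseudoeffective.
\end{theo}

By \cite{BDPP,Ou} a compact K\"ahler manifold with $\lambda_c>0$ is therefore uniruled. Yang suggested in \cite[\S 4]{Ya1} that LeBrun's theorem \cite{L1}, which determines the sign of the Yamabe invariant of a K\"ahler surface from its Kodaira dimension, should have an analogue for $\lambda_c$. The positive case of this analogue would give a positive Hermitian metric on every uniruled compact K\"ahler manifold. The examples of Sha and Wang are the natural candidates for a counterexample, since no conformally K\"ahler metric on them is positive.

Two kinds of existence results are known. Uniruled projective manifolds have balanced metrics of positive total Chern scalar curvature \cite{CRS}. This does not give positive Hermitian metrics, because the Riemannian scalar curvature contains a negative term quadratic in the torsion. On the other hand, positive K\"ahler metrics survive blow-ups at points \cite{Hit,Br} and along submanifolds \cite{MY,SW1}, and they exist on submersions with Fano fibres over a K\"ahler base \cite{MY}. Miao and Yang \cite{MY} proposed to transport such metrics backwards along the minimal model program. The examples of \cite{SW2} show that this cannot be done with K\"ahler metrics.

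We show that Hermitian metrics can be carried through standard flips and flops in both directions. More precisely, on arbitrary compact complex manifolds the condition $\lambda_c>0$ is preserved by blow-ups along submanifolds and is invariant under standard flips, flops and their inverses (Theorem~\ref{main}). It is also preserved by conifold transitions (Theorem~\ref{coni}). Hence it holds on every manifold obtained by blow-ups and standard flips from a smooth Mori fibre space (Theorem~\ref{uni}). The manifolds of Sha and Wang are of this kind. So in every dimension $n\ge3$ there are projective manifolds with a positive Hermitian metric but with no positive K\"ahler, or even locally conformally K\"ahler, metric (Theorem~\ref{ex}). We do not prove that $\lambda_c>0$ for all uniruled manifolds, since our construction does not cover the singular steps of the minimal model program.

Section 2 contains three lemmas on cylinders. In section 3 we replace a neighbourhood of a complex submanifold by a cylindrical end. This is a Hermitian version of the construction of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY}, and we use the idea of Ammann--Dahl--Humbert \cite{ADH} of a conformal change followed by a warped neck. The additional point is that the metric stays compatible with the given complex structure while the submanifold is shrunk. In section 4 the end is closed again in different ways, and section 5 deals with uniruled manifolds.

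\section{Preliminaries}

Throughout, $(X,J)$ is a compact complex manifold of dimension $n\ge2$, $m=2n$, and $s_g$ is the Riemannian scalar curvature of $g$. The metric $u^{4/(m-2)}g$ has positive scalar curvature exactly where
$$\mathcal L_g u=-\tfrac{4(m-1)}{m-2}\Delta u+s_gu>0 .$$
Every Riemannian metric $g$ determines a Hermitian one, $g^J=\frac12\big(g+g(J\cdot,J\cdot)\big)$.

Consider a bundle associated with a principal bundle with connection. A metric $h$ on the base and an invariant metric $\kappa$ on the fibre define a metric $h\oplus\kappa$ on the total space, for which the horizontal and vertical spaces are orthogonal. O'Neill's formula \cite[Chapter 9]{Be} gives
\begin{equation}\label{on}
s_{h\oplus\kappa}=s_h+s_\kappa-\tfrac14\sum_{i,j}|R(e_i,e_j)|^2_\kappa ,
\end{equation}
where $(e_i)$ is $h$-orthonormal and the curvature $R(e_i,e_j)$ is regarded as a vector field on the fibre. We use this only for Chern connections of holomorphic vector bundles and for the induced connections on their projectivizations. Then $h\oplus\kappa$ is Hermitian if $h$ and $\kappa$ are.

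Let $N$ be a holomorphic vector bundle of rank $r$ with a Hermitian fibre metric over a compact complex manifold $W$. We denote by $J_0$ the complex structure of its total space, by $N^\times$ the complement of the zero section and by $D_\lambda$ the multiplication by $\lambda>0$. Let $\rho$ be the norm on $N$ and $t=-\log\rho$.

\vspace{3mm}
\noindent {\bf Definition} A {\it cylinder} is a $J_0$-Hermitian metric on $N^\times$ which is invariant under all $D_\lambda$.
\vspace{3mm}

The scalar curvature of a positive cylinder has a positive lower bound. The basic example is built from the metric
$$\kappa_0=|z|^{-2}|dz|^2=dt^2+g_{S^{2r-1}}$$
on $\mathbb C^r\backslash0$, which covers the standard metric of a Hopf manifold. For a Hermitian metric $h$ on $W$ put
$$\gamma_\Lambda=\Lambda^2h\oplus\kappa_0 .$$
If $r\ge2$ and $\Lambda$ is large, $\gamma_\Lambda$ is positive by (\ref{on}).

Let $L$ be the tautological line bundle over the bundle of lines $P(N)$, with the induced fibre metric. Then $L^\times=N^\times$. The Chern connection of $L$ is the orthogonal projection of that of $N$. So on $L^\times$ we have
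\begin{equation}\label{two}
\gamma_\Lambda=(\Lambda^2h\oplus F)\oplus\kappa_0 .
\end{equation}
Here $F$ is the Fubini--Study metric of $\mathbb CP^{r-1}$, with scalar curvature $4r(r-1)$, and the last $\kappa_0$ is the one on $\mathbb C\backslash 0$.

Now let $W\subset X$ be a compact complex submanifold with normal bundle $N$. Let $\Phi$ be a diffeomorphism from a neighbourhood of the zero section onto a neighbourhood of $W$ which induces the identity on $W$ and on $N$. We call holomorphic coordinates $(w,z)$ on $X$ {\it adapted} if $W=\{z=0\}$. They induce coordinates on $N$, in which
$$\Phi(w,z)=\big(w+O(|z|),\,z+O(|z|^2)\big).$$
Hence $D_\lambda^{-1}\Phi D_\lambda$ converges to the identity as $\lambda\to0$, and
\begin{equation}\label{J}
(\Phi D_\lambda)^*J\longrightarrow J_0\quad\mbox{in } C^\infty_{loc}(N).
\end{equation}

We say that a metric $g$ on $X\backslash W$ is {\it asymptotic} to a cylinder $\gamma$ if $(\Phi D_\lambda)^*g\to\gamma$ in $C^2_{loc}(N^\times)$. Equivalently, $D_\lambda^*g\to\gamma$ in all adapted coordinates, so the notion does not depend on $\Phi$. It is also unchanged if $(X,W,N)$ is replaced by $(Y,E,L)$, where $Y$ is the blow-up along $W$ and $E=P(N)$ is the exceptional divisor. Indeed, $(w,z_2/z_1,\dots,z_r/z_1;z_1)$ and its permutations are adapted coordinates on $Y$ with the same dilations. We shall usually omit $\Phi$ from the notation.

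\begin{lem}\label{iso}
Let $\gamma^\tau$, $0\le\tau\le1$, be a piecewise smooth path of positive cylinders. A positive Hermitian metric $g$ on $X\backslash W$ asymptotic to $\gamma^0$ can be changed near $W$ into one asymptotic to $\gamma^1$.
\end{lem}

\pf We may assume that the path is smooth. Take a smooth function $\tau(t)$ with values in $[0,1]$, equal to $0$ for $t\le1$ and to $1$ for large $t$. If $\tau'$ and $\tau''$ are small enough, the scalar curvature of $G=\gamma^{\tau(t-T)}$ has a positive lower bound independent of $T$.

Fix a smooth non-decreasing function $\chi$ with $\chi(t)=0$ for $t\le0$ and $\chi(t)=1$ for $t\ge1$. On $\{t\ge T\}$ replace $g$ by the Hermitian metric
$$(1-\chi(t-T))\,g+\chi(t-T)\,G^J .$$
By (\ref{J}) and the assumption on $g$, its $C^2$-distance from $G$, measured with $\gamma^0$, tends to $0$ uniformly on this set as $T\to\infty$. So it is positive for large $T$. \eop

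\begin{lem}\label{fill}
Suppose that $X\backslash W$ has a positive Hermitian metric $g$ asymptotic to $\gamma$, and that $N$ has a positive Hermitian metric $G$ equal to $\gamma$ outside a compact set. Then $X$ has a positive Hermitian metric.
\end{lem}

\pf Let $G=\gamma$ for $\rho\ge R$, and put $J_\lambda=(\Phi D_\lambda)^*J$. On the compact set $\{\rho\le R+2\}$ the $J_\lambda$-Hermitian metrics
$$(1-\chi(\rho-R))\,G^{J_\lambda}+\chi(\rho-R)\,(\Phi D_\lambda)^*g$$
converge to $G$ in $C^2$ as $\lambda\to0$. They are therefore positive for small $\lambda$. Transported to $X$ by $\Phi D_\lambda$, they agree with $g$ near the boundary. \eop

\begin{lem}\label{cap}
Let $r\ge2$ and let $\Lambda$ be large. Then the total spaces of both $N$ and $L$ have positive Hermitian metrics equal to $\gamma_\Lambda$ outside a compact set.
\end{lem}

\pf Define $\varphi$ by $\varphi(0)=0$ and $\varphi'=-\chi(t)\tanh t$. Then $\varphi\le0$, $-1<\varphi'\le0$ and $\varphi''\le0$. The metric $\kappa_1=e^{2\varphi}\kappa_0$ equals $\kappa_0$ for $|z|\ge1$. Near $0$ it is a multiple of $(1+|z|^2)^{-2}|dz|^2$, so it is smooth on $\mathbb C^r$. With $d=2r-1$,
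$$e^{2\varphi}s_{\kappa_1}=d(d-1)(1-\varphi'^2)-2d\varphi''.$$
Thus $s_{\kappa_1}$ has a positive lower bound on $\mathbb C^r$, while the same construction on $\mathbb C$ gives $s_{\kappa_1}\ge0$.

On $N$ take $\Lambda^2h\oplus\kappa_1$. By (\ref{on}) its scalar curvature is $s_{\kappa_1}+O(\Lambda^{-2})$, uniformly on $N$. On $L$ take $(\Lambda^2h\oplus F)\oplus\kappa_1$. Since $s_{\kappa_1}\ge0=s_{\kappa_0}$ and $\kappa_1\le\kappa_0$ on $\mathbb C\backslash0$, formulas (\ref{on}) and (\ref{two}) show that its scalar curvature is at least $\inf s_{\gamma_\Lambda}>0$. \eop

\section{Cylindrical ends}

\begin{prop}\label{drill}
Let $g$ be a positive Hermitian metric on $X$ and let $W$ be a compact complex submanifold of codimension $r\ge2$. Fix Hermitian metrics on $W$ and on its normal bundle. Then for all large $\Lambda$ there is a positive Hermitian metric on $X\backslash W$ asymptotic to $\gamma_\Lambda$.
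\end{prop}

\pf Two choices of the metrics on $W$ and $N$ are joined by a segment, along which the cylinders $\gamma_\Lambda$ are positive for large $\Lambda$. By Lemma~\ref{iso} we may therefore identify $N$ with $TW^\perp$ and use the metrics induced by $g$. We take for $\Phi$ the normal exponential map. Put $d=2r-1\ge3$ and $\ell=\dim_{\mathbb R}W$, so that $m=\ell+d+1$.

\vspace{2mm}
\noindent{\it Step 1. The model metrics.} Consider on $N^\times$, for large $t$, the $J_0$-Hermitian metrics
$$G=e^{2\varphi}\widehat G,\qquad \widehat G=e^{2f}h\oplus\kappa_0,$$
where $\varphi$ and $f$ are functions of $t$ with
\begin{equation}\label{adm}
0\le f\le t,\qquad |\varphi'|,\ |\varphi''|,\ |f'|,\ |f''|\le1 .
\end{equation}
All constants in this step are independent of $\varphi$ and $f$.

With respect to $\widehat G$ the level sets of $t$ are parallel hypersurfaces. Their principal curvatures are $f'$, with multiplicity $\ell$, and $0$. By (\ref{on}) their scalar curvature is $d(d-1)+O(e^{-2f})$. Hence
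$$s_{\widehat G}=d(d-1)-2\ell f''-\ell(\ell+1)f'^2+O(e^{-2f}).$$
Since $\Delta_{\widehat G}\varphi=\varphi''+\ell f'\varphi'$, it follows that
\begin{equation}\label{sc}
e^{2\varphi}s_G=d(d-1)-Q(\varphi',f')-2(m-1)\varphi''-2\ell f''+O(e^{-2f}),
\end{equation}
where
$$Q(x,y)=(m-1)(m-2)x^2+2\ell(m-1)xy+\ell(\ell+1)y^2 .$$
For $c=\frac2{m-2}\in(0,1]$ a direct computation gives
\begin{equation}\label{gap}
d(d-1)-Q(c-1,1)=2c(m-1)(d-2)>0 .
\end{equation}

Next we compare $J$ with $J_0$. Take a point of $N^\times$ over $w_0\in W$ with $t=t_0$. Choose adapted coordinates centred at $w_0$. After a linear change $w\mapsto w+Cz$, the vectors $\partial/\partial z_j$ are orthogonal to $W$ at $w_0$. Then
$$\Phi(w,z)=\big(w+O(|w||z|+|z|^2),\ z+O(|z|^2)\big),$$
uniformly in $w_0$ because $W$ is compact. Rescale by
$$w=e^{-f(t_0)}w',\qquad z=e^{-t_0}z',$$
and work on a ball of fixed small radius about our point in the coordinates $(w',z')$. By (\ref{adm}) the coefficients of $\widehat G$ are uniformly positive definite and bounded in $C^2$ there, and $\varphi-\varphi(t_0)$ is bounded in $C^2$.

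In these coordinates $\Phi$ differs from the identity, in every $C^k$-norm, by
$$O\big(e^{-t_0}+e^{f(t_0)-2t_0}\big)=O(e^{-t_0}).$$
Here we have used $f\le t$. Thus $J-J_0=O(e^{-t_0})$ in $C^2$.

Let us write $\widetilde G\approx G$ if $e^{-2\varphi}(\widetilde G-G)=O(e^{-t_0})$ in $C^2$ on all these balls. We have shown that
\begin{equation}\label{app}
G^J\approx G,\qquad\mbox{and}\qquad \widetilde G\approx G\ \mbox{ implies }\ e^{2\varphi}(s_{\widetilde G}-s_G)=O(e^{-t}).
\end{equation}

\vspace{2mm}
\noindent{\it Step 2. A conformal change.} The smooth metrics $g$ and $h\oplus|dz|^2=e^{-2t}(e^{2t}h\oplus\kappa_0)$ agree along the zero section. Hence $\rho^{-2c}g\approx G_0$, where $G_0$ is the model with $\varphi=(c-1)t$ and $f=t$. By (\ref{sc}), (\ref{gap}) and (\ref{app}), $\rho^{-2c}g$ is positive near $W$. As $2c=\frac4{m-2}$, this means that $\mathcal L_g(1/\rho)>0$ near $W$.

Let $v\ge0$ be a smooth function on $X\backslash W$ equal to $1/\rho$ near $W$. Then $\mathcal L_gv$ is bounded below. Since $s_g>0$, we can fix $\delta>0$ so that $\mathcal L_g(1+\delta v)>0$ on $X\backslash W$. The Hermitian metric
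$$g_1=(\delta^{-1}+v)^{2c}g$$
is then positive. Near $W$ we have $g_1=(1+\rho/\delta)^{2c}\rho^{-2c}g\approx G_0$.

\vspace{2mm}
\noindent{\it Step 3. The neck.} Let $0<\varepsilon<1$, $\Lambda\ge1$ and $T\ge\log\Lambda$. Choose a smooth non-increasing function $\xi$ with $|\xi'|\le\varepsilon$, equal to $1$ for $t\le T+1$ and to $0$ for $t\ge T_1$, where $T_1$ is large enough. Let $\zeta$ be smooth with compact support in $(T_1,\infty)$, with $0\le\zeta\le\varepsilon$ and $|\zeta'|\le\varepsilon$. Define $\varphi$ and $f$ on $[T,\infty)$ by
$$\varphi'=(c-1)\xi,\quad \varphi(T)=(c-1)T,\qquad f'=\xi-\zeta,\quad f(T)=T .$$
The integral of $\zeta$ can be any non-negative number. We choose it so that $f=\log\Lambda$ for large $t$. Then $\log\Lambda\le f\le t$ and (\ref{adm}) holds. The model $G$ equals $G_0$ on $[T,T+1]$ and is a constant multiple of $\gamma_\Lambda$ for large $t$.

We have $Q(\varphi',f')=\xi^2Q(c-1,1)$ for $t\le T_1$, and $Q(\varphi',f')=\ell(\ell+1)\zeta^2$ for $t\ge T_1$. Let $\eta>0$ be the smaller of $d(d-1)$ and the number in (\ref{gap}). Then (\ref{sc}) yields
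$$e^{2\varphi}s_G\ge\eta-C\varepsilon-C\Lambda^{-2},$$
with $C$ independent of $\varepsilon$, $\Lambda$ and $T$. For small $\varepsilon$ and large $\Lambda$ the right side exceeds $\eta/2$.

On $\{t\ge T\}$ replace $g_1$ by
$$g_2=(1-\chi(t-T))\,g_1+\chi(t-T)\,G^J .$$
This metric is Hermitian, and $g_2\approx G$ with constants independent of $T$. By (\ref{app}) it is positive if $T$ is large. It is asymptotic to a constant multiple of $\gamma_\Lambda$, and Lemma~\ref{iso} removes the constant. \eop

\section{Blow-ups, flips and conifold transitions}

\noindent{\bf Definition} Let $A$ and $B$ be holomorphic vector bundles of ranks $a,b\ge2$ over a compact complex manifold $S$. Suppose that $X$ contains $W=P(A)$ with normal bundle $\mathcal O(-1)\otimes B$. The blow-up $Y$ along $W$ has exceptional divisor $E=P(A)\times_SP(B)$ with normal bundle $L=\mathcal O(-1,-1)$. By the Fujiki--Nakano criterion \cite{FN}, $Y$ is also the blow-up of a complex manifold $X'$ along $W'=P(B)$, whose normal bundle is $\mathcal O(-1)\otimes A$. We say that $X'$ is obtained from $X$ by a {\it standard flip}.
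\vspace{3mm}

No inequality between $a$ and $b$ is assumed. Thus the relation is symmetric and includes the standard flops ($a=b$). The flop of a rational curve with normal bundle $\mathcal O(-1)^{\oplus2}$ in a threefold is the case where $S$ is a point and $a=b=2$.

Suppose that $X$ has a positive Hermitian metric. Fix a Hermitian metric $h_S$ on $S$ and fibre metrics on $A$ and $B$. They determine fibre metrics on $L$ and on the two normal bundles, and the metrics $h_S\oplus F_A$ on $W$ and $h_S\oplus F_B$ on $W'$. Here $F_A$ and $F_B$ are the Fubini--Study metrics of the fibres. Let $\gamma_\Lambda$ and $\gamma'_\Lambda$ be the corresponding cylinders of $W$ and $W'$. Both live on $L^\times$, and we want to join them through positive cylinders.

For $x,y,\varepsilon>0$ consider
$$k_{x,y}=\Lambda^2h_S\oplus(xF_A+yF_B)\ \mbox{ on }E,\qquad \Gamma_{x,y,\varepsilon}=k_{x,y}\oplus\varepsilon^2\kappa_0\ \mbox{ on }L^\times .$$
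Tensoring $B$ with a line bundle does not change the connection on its projectivization. So (\ref{two}) gives
$$\gamma_\Lambda=\Gamma_{\Lambda^2,1,1},\qquad\gamma'_\Lambda=\Gamma_{1,\Lambda^2,1}.$$
Formula (\ref{on}) for $E\to S$ shows that
\begin{equation}\label{k}
s_{k_{x,y}}\ge\frac8x+\frac8y-\frac C{\Lambda^2}-\frac{C(x+y)}{\Lambda^4},
\end{equation}
where $C$ is independent of $x,y,\Lambda$. Let $(x,y)$ move along the broken line
$$(\Lambda^2,1)\longrightarrow(1,1)\longrightarrow(1,\Lambda^2).$$
On it the right side of (\ref{k}) is at least $8-3C\Lambda^{-2}$, which is positive for large $\Lambda$. We fix such a $\Lambda$, large enough also for Proposition~\ref{drill} and Lemma~\ref{cap}.

Formula (\ref{on}) for $L^\times\to E$ shows that the scalar curvature of $\Gamma_{x,y,\varepsilon}$ increases to $s_{k_{x,y}}$ as $\varepsilon$ decreases to $0$, uniformly along the broken line. The required path is obtained by first making $\varepsilon$ small, then moving $(x,y)$, and finally raising $\varepsilon$ back to $1$.

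By Proposition~\ref{drill} the manifold $X\backslash W=Y\backslash E=X'\backslash W'$ has a positive Hermitian metric asymptotic to $\gamma_\Lambda$. By Lemma~\ref{iso}, applied to $(Y,E)$, it has one asymptotic to $\gamma'_\Lambda$. Lemmas~\ref{cap} and \ref{fill}, applied to $(X',W')$, now give a positive Hermitian metric on $X'$.

If instead $W$ is any submanifold of codimension at least $2$, we apply Proposition~\ref{drill} to $(X,W)$. Then Lemma~\ref{fill} for $(Y,E)$, with the metric on $L$ from Lemma~\ref{cap}, gives a positive Hermitian metric on the blow-up $Y$. This proves

\begin{theo}\label{main}
Let $X$ be a compact complex manifold.

1) If $\lambda_c(X)>0$, then $\lambda_c(Y)>0$ for the blow-up $Y$ of $X$ along any compact complex submanifold.

2) If $X'$ is obtained from $X$ by a standard flip, then $\lambda_c(X)>0$ iff $\lambda_c(X')>0$.
\end{theo}

By Kawamata \cite{Ka} the flip of any small extremal $K$-negative contraction of a smooth projective fourfold consists of standard flips with $a=3$, $b=2$. Thus 2) applies to all these flips.

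The end can also be closed by smoothing. Let $X$ be a threefold containing disjoint smooth rational curves $C_1,\dots,C_p$ with normal bundles $\mathcal O(-1)^{\oplus2}$, and let $X_0$ be obtained by contracting them to ordinary double points. Suppose that $X_0$ is the central fibre of a proper flat family over a disc whose other fibres $X_\tau$ are smooth. The passage from $X$ to $X_\tau$ is a {\it conifold transition}.

\begin{theo}\label{coni}
If $\lambda_c(X)>0$, then $\lambda_c(X_\tau)>0$ for all small $\tau\ne0$.
\end{theo}

\pf Let $V_\epsilon=\{\sum z_j^2=\epsilon\}\subset\mathbb C^4$. Near each double point the family is isomorphic to $V_{\epsilon(\tau)}$, where $\epsilon(0)=0$ and $\epsilon(\tau)\ne0$ for $\tau\ne0$. The small resolution identifies $V_0\backslash0$ with $N^\times$, compatibly with the dilations.

Candelas and de la Ossa \cite{CO} constructed a Ricci-flat K\"ahler metric $g_V$ on $V_1$ with K\"ahler form $\frac i2\partial\bar\partial U$. Here $U$ is a function of $|z|^2$, and $U=|z|^{4/3}(1+o(1))$ at infinity, with all derivatives. The asymptotic cone is $V_0$ with the Ricci-flat cone metric $g_C$ whose squared radius is $|z|^{4/3}$.

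We have $\Delta U=12$, and $|dU|^2/U\to4$ at infinity. So for a large constant $K$
$$\Delta\frac1{K+U}=\frac{2|dU|^2-12(K+U)}{(K+U)^3}<0 ,$$
and the Hermitian metric $(K+U)^{-1}g_V$ is positive. Let $G_\epsilon$ be its pull-back to $V_\epsilon$ under $z\mapsto z/\sqrt\epsilon$. As $\epsilon\to0$, $G_\epsilon$ converges smoothly on each shell $\lambda\le|z|\le2\lambda$ to
$$\gamma=|z|^{-4/3}g_C=\Gamma_{2/3,\,2/3,\,2/3}.$$
This cylinder has scalar curvature $20$. Since $S$ is a point, all $k_{x,y}$ are positive, and as above $\gamma$ is joined to $\gamma_\Lambda$ through positive cylinders. By Proposition~\ref{drill} and Lemma~\ref{iso} the regular part of $X_0$ has a positive Hermitian metric $g$ asymptotic to $\gamma$ at each double point.

Put $\psi=\chi(|z|/\lambda-1)$ and fix $\lambda$ so small that $(1-\psi)\gamma+\psi g$ is positive on the shells $\lambda\le|z|\le2\lambda$. Away from the double points the family is a holomorphic submersion. So $g$ extends from the complement of the sets $\{|z|<\lambda\}$ to Hermitian metrics $g_\tau$ on the corresponding parts of $X_\tau$, with $g_\tau\to g$ smoothly. Then $(1-\psi)G_{\epsilon(\tau)}+\psi g_\tau$ is a positive Hermitian metric on $X_\tau$ for small $\tau\ne0$. \eop

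\section{Uniruled manifolds}

\noindent{\bf Definition} A {\it Fano fibration} on a projective manifold $X$ is a surjective morphism $\pi:X\to B$ onto a projective variety of smaller dimension such that $-K_X$ is $\pi$-ample.
\vspace{3mm}

The base may be a point, and both the base and the fibres may be singular. Every Mori fibre space with smooth total space is an example. For submersions the next proposition is contained in \cite[Proposition 1.4]{MY}. To allow singular fibres we use the Schwarz lemma argument known from the collapsing of K\"ahler metrics \cite{ST,To}.

\begin{prop}\label{fano}
A projective manifold with a Fano fibration has a positive K\"ahler metric.
\end{prop}

\pf Embed $B$ in a projective space, and let $\beta$ be the pull-back to $X$ of a large multiple of the Fubini--Study form. Then $2\pi c_1(X)+[\beta]$ contains a K\"ahler form $\omega_0$, and there is a volume form $\mu$ with Ricci form $\omega_0-\beta$. For $0<\varepsilon\le1$ Yau's theorem \cite{Y2} gives a K\"ahler form
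$$\omega=\beta+\varepsilon\omega_0+i\partial\bar\partial u,\qquad\omega^n=c_\varepsilon\mu .$$
We have $c_\varepsilon\to0$ as $\varepsilon\to 0$, because $\beta^n=0$. Since $\beta$ is closed and semipositive and $\mu$ is fixed, the oscillation of $u$ is bounded independently of $\varepsilon$ by the $L^\infty$-estimate of \cite{DP,EGZ} (see also \cite{GPT}).

Put $e={\rm tr}_\omega\beta$ and $\Delta_\omega={\rm tr}_\omega\,i\partial\bar\partial$. As ${\rm Ric}(\omega)\ge-\beta$, the Chern--Lu inequality gives $\Delta_\omega\log e\ge-Ce$ where $e>0$, with $C$ independent of $\varepsilon$. Also $\Delta_\omega u\le n-e$. Therefore
$$\Delta_\omega\big(\log e-(C+1)u\big)\ge e-(C+1)n .$$
The maximum principle and the bound on the oscillation of $u$ show that $e$ is uniformly bounded. By the arithmetic--geometric mean inequality
$$\tfrac12s_\omega={\rm tr}_\omega\omega_0-e\ge n\Big(\frac{\omega_0^n}{c_\varepsilon\mu}\Big)^{1/n}-e,$$
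and this is positive for small $\varepsilon$. \eop

Together with Theorem~\ref{main} this gives

\begin{theo}\label{uni}
Let $X$ be obtained from a projective manifold with a Fano fibration by finitely many blow-ups along submanifolds and standard flips, in any order. Then $X$ has a positive Hermitian metric.
\end{theo}

The intermediate manifolds need not be K\"ahler. The theorem applies in particular to every uniruled projective manifold with a minimal model program which consists of smooth blow-downs and standard flips and ends in a Mori fibre space.

We now recall the examples of \cite{SW2}. Let $M$ be the smooth projective toric threefold with rays
$$\begin{array}{lll}
v_0=(1,0,0),& v_1=(1,-1,0),& v_2=(0,1,0),\\
v_3=(0,0,1),& v_4=(2,-1,-1),& v_5=(-1,0,0)
\end{array}$$
and maximal cones $235$, $245$, $135$, $145$, $023$, $024$, $034$, $134$. Let $D_j$ be the divisor of $v_j$. Choose four smooth divisors $\Delta_j={\rm div}(\sigma_j)$ in $|D_5|$ which are disjoint from $D_0$ and have simple normal crossings. Let $Z$ be the normalization of $M$ in the field $\mathcal K$ obtained by adjoining the cube roots of $\sigma_j/\sigma_4$, $j=1,2,3$. Put $Z_n=Z\times T^{n-3}$, where $T$ is an elliptic curve. It is proved in \cite{SW2} that $Z_n$ is smooth, projective and uniruled, and that $K_{Z_n}\cdot\alpha^{n-1}>0$ for every K\"ahler class $\alpha$.

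Since $v_0+v_1=v_3+v_4$, the curve $C$ of the cone $34$ has normal bundle $\mathcal O(-1)^{\oplus2}$. Its flop $M^+$ has the cones $013$, $014$ in place of $034$, $134$. Since $v_0=v_1+v_2$, $M^+$ is a blow-up of the toric threefold $M_0$ with cones $235$, $245$, $135$, $145$, $123$, $124$. The centre is the curve $C_0$ of the cone $12$. Finally, $v_1+v_2+v_5=0$, and the third coordinate makes $M_0$ a $\mathbb CP^2$-bundle over $\mathbb CP^1$.

The curve $C$ meets $D_0$, so it is not contained in any $\Delta_j$. As $D_5\cdot C=0$, it is disjoint from all of them. Hence the $\Delta_j$ lie in the open set
$$M\backslash(D_0\cup C)=M_0\backslash C_0 .$$
Let $Z^+$ and $Z_0$ be the normalizations of $M^+$ and $M_0$ in $\mathcal K$. They agree with $Z$ over this open set, and all three covers are \'etale away from the $\Delta_j$. So $Z^+$ and $Z_0$ are smooth. Moreover, $Z^+$ is the blow-up of $Z_0$ along the smooth preimage of $C_0$, and $Z$ is obtained from $Z^+$ by $27$ standard flops.

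The canonical class of $Z_0$ is the pull-back of $K_{M_0}+\frac83D_5$ under a finite map. This class has degree $-3+\frac83<0$ on a line in a fibre of $M_0\to\mathbb CP^1$. Thus $Z_0\to\mathbb CP^1$ is a Fano fibration. By Theorem~\ref{uni}, $Z$ has a positive Hermitian metric, and so does its product with a flat torus.

On the other hand, a locally conformally K\"ahler metric on $Z_n$ is globally conformally K\"ahler by Vaisman's theorem \cite{V}. Its conformal class then contains a metric of negative total scalar curvature, and hence no positive metric. We have obtained

\begin{theo}\label{ex}
For every $n\ge3$ the Sha--Wang manifold $Z_n$ has a Hermitian metric with positive Riemannian scalar curvature, that is, $\lambda_c(Z_n)>0$. No such metric is locally conformally K\"ahler.
\end{theo}

By Proposition~\ref{fano} and the K\"ahler blow-up theorem of \cite{MY,SW1}, $Z^+$ has a positive K\"ahler metric, while $Z$ has none. So the K\"ahler analogue of Theorem~\ref{main}, 2) fails for the flop between these two projective threefolds.

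\vspace{3mm}
\noindent{\bf Remark:} Without a K\"ahler assumption the converse of Theorem~\ref{yang} is false even for simply connected manifolds. This follows from the twistor construction used in \cite{L2}. Pull back the twistor family of a K3 surface by an elliptic fibration $S\to\mathbb CP^1$ of a second K3 surface. The anticanonical bundle of the resulting fourfold is the pull-back of $\mathcal O(2)$. It is represented by a non-zero effective divisor, so the canonical bundle is not pseudoeffective. But the fourfold is diffeomorphic to $K3\times K3$, which is spin with $\hat A=4$ and has no metric of positive scalar curvature.
\vspace{3mm}

It remains open whether every uniruled projective manifold has a positive Hermitian metric. Proving this by the present method would require versions of Proposition~\ref{drill} and Theorem~\ref{main} for the general flips and divisorial contractions of varieties with terminal singularities.

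\end{document}
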